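\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Speed of a stochastic FKPP wave front for species with different diffusivities: logarithmic crossover and inverse square root law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wave front generated by the reaction A+B $\to$ 2A is studied at the level of the master equation, with $N$ particles per cell and diffusion coefficients $D_A$ and $D_B$. Simulations have shown that the front slows down when $D_B$ exceeds $D_A$. We prove that this slowdown survives the limit $N\to\infty$ when $D_B/D_A=\delta\ln N$. For every $\delta>0$ the speed stays strictly below the deterministic speed, with a deficit that is exponentially small in $1/\delta$ for small $\delta$. For large $\delta$ the speed is asymptotic to $D_A\sqrt{24kC_0\ln N/D_B}$, where $k$ is the rate constant and $C_0$ the concentration of B ahead of the front. The results hold at arbitrarily long times. The derivation uses no cutoff and does not assume a steady profile.
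\end{abstract}

\section{Introduction}

Fronts of Fisher and Kolmogorov, Petrovskii, and Piskunov (FKPP) type describe the invasion of an unstable state in chemistry, ecology, and epidemiology~\cite{fisher,kpp,vs}. Their speed is selected in the leading edge, where particles are few. With $N$ particles per cell, the speed of a single species is lowered by an amount of order $(\ln N)^{-2}$. Brunet and Derrida~\cite{bd} obtained this correction with a cutoff, and it has been proved for the noisy FKPP equation~\cite{mmq}.

Less is known about the reaction A+B $\to$ 2A when the species diffuse differently, a case in which there is no comparison principle. Morgado, Nowakowski, and Lemarchand~\cite{mnl} simulated the master equation and found that the front slows down for $D_B>D_A$, by $22\%$ at $D_B/D_A=16$ and $N=100$. The deterministic speed does not depend on $D_B$. They attributed the effect to the depletion of B around the rightmost A particle and proposed an empirical formula that takes this depletion as a numerical input. They left an analytical estimate open. In related lattice models, the speed has been approximated by truncating the master equation~\cite{kt}. For instantaneous reaction, linear growth has been proved for equal~\cite{ks} and unequal~\cite{ds} jump rates, without a formula for the speed.

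Fronts have also been studied in an imposed gradient $\alpha$ of reaction rate~\cite{tlk}. Cohen, Kessler, and Levine~\cite{ckl} derived the speed $(24D_A^2\alpha\ln N)^{1/3}$ from a steady equation with a cutoff. Logarithmic scaling limits of branching populations were obtained in Refs.~\cite{dm,cmmt}, the latter leading to Hamilton--Jacobi equations with extinction.

In this paper we prove the slowdown for the master equation itself, locate it at $D_B/D_A$ of order $\ln N$, and obtain its asymptotic law, including the prefactor. The gradient of reaction rate is here created by the front. To our knowledge, no such result was available.

Section 2 presents the model and the result. In Section 3 we take the limit of large particle numbers, uniformly in time. Section 4 derives the speed and the profile of the limit fronts, and Section 5 concludes.

\section{Dilute system}

We consider the dilute system of Ref.~\cite{mnl} on an infinite row of cells $x\in\mathbb Z$. The unit of length is the cell length $\Delta x$ and the unit of time is $\Delta x^2/D_A$. An A particle jumps to each adjacent cell at rate $1$, and a B particle at rate $D=D_B/D_A$. Each A--B pair in a cell reacts at rate $r/N$, with $r=kC_0\Delta x^2/D_A$, which corresponds to the macroscopic rate $kAB$. We keep $r>0$ fixed.

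Initially each cell $x\le0$ contains $N$ particles A, and the cells $x\ge1$ contain independent Poisson numbers of particles B with mean $N$. The Poisson law, which replaces the fixed numbers of Ref.~\cite{mnl}, is the equilibrium of the diffusion part of the master equation. The position of the rightmost A particle is denoted by $R_t$, and $L=\ln N$.

\subsection{Front speed}

Set
\begin{equation}
\kappa(\theta)=2\cosh\theta-2,\qquad v(\rho)=\inf_{\theta>0}\frac{\kappa(\theta)+\rho}{\theta},\qquad v^*=v(r).
\end{equation}
The function $v$ is increasing and concave, and $v(\rho)\sim2\sqrt\rho$ as $\rho\to0$. The speed $v^*$ is the lattice counterpart of $2\sqrt{kC_0D_A}$.

\begin{theorem}
For each $\delta>0$ there are speeds $V_-(\delta)\le V_+(\delta)$ with the following properties. If $N\to\infty$, $D/\ln N\to\delta$, and $T_N/\ln N\to\infty$, then
\begin{equation}\label{conv}
\E\,\mathrm{dist}\big(R_{T_N}/T_N,\,[V_-(\delta),V_+(\delta)]\big)\to0 .
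\end{equation}
With constants $c,C>0$ depending only on $r$,
\begin{equation}\label{bounds}
v\big(r(1-e^{-1/\delta})\big)\le V_-(\delta)\le V_+(\delta)\le v^*-c\,e^{-C/\delta}.
\end{equation}
Moreover,
\begin{equation}\label{law}
\lim_{\delta\to\infty}\sqrt\delta\,V_-(\delta)=\lim_{\delta\to\infty}\sqrt\delta\,V_+(\delta)=\sqrt{24r}.
\end{equation}
\end{theorem}

There is no upper restriction on $T_N$. The theorem therefore covers the long-time mean speed, in which $t\to\infty$ is taken before $N\to\infty$. In physical units, Eq.~(\ref{law}) reads
\begin{equation}\label{phys}
V\simeq 2\sqrt{kC_0D_A}\;\sqrt{\frac{6D_A\ln N}{D_B}} .
\end{equation}
The same expression is obtained formally by inserting the gradient $\alpha=kC_0V/D_B$ of a steady B profile in the formula of Ref.~\cite{ckl}. The constant $24$ has the same origin in both problems.

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $N$ or on time.

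\subsection{Elimination of species B}

Let $\eta(t,x)$ be the number of A particles in cell $x$, and let $b\in[0,1]$ solve
\begin{equation}\label{b}
\partial_tb=D\Delta b-j,\qquad j=\frac rN\,\eta\, b,\qquad b(0,x)=\mathbf 1_{x\ge1},
\end{equation}
where $\Delta$ is the lattice Laplacian. The next lemma uses the stopping set argument of Refs.~\cite{sly,ds}.

\begin{lemma}\label{poisson}
Given the history of species A up to time $t$, the numbers of B particles are independent Poisson variables with means $Nb(t,x)$. Hence the A particles form a branching random walk in which a particle at $x$ gives birth at rate $rb(t,x)$.
\end{lemma}

\begin{proof}
Attach to each initial B particle its free trajectory and an exponential threshold of mean $1$. The particle reacts when the integral of $r\eta/N$ along the trajectory reaches the threshold. These data form a Poisson process. The history of A is unchanged if one adds or removes points that would not have reacted by time $t$. The points that have reacted thus lie in a stopping set, and the others are conditionally Poisson with the original intensity on its complement.

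By reversibility, their mean number at $x$ is $N$ times the probability that a walk run backward from $(t,x)$ survives killing at rate $r\eta/N$ and ends in $\{x\ge1\}$. This probability solves Eq.~(\ref{b}).
\end{proof}

We use this description from now on. Each A particle carries a clock of rate $r$ with independent uniform marks, and a birth occurs when the mark is below $b$.

Recording the jumps of the currently rightmost particle, with a fixed rule for ties, defines a simple random walk $\xi$ such that
\begin{equation}\label{xi}
R_t-\xi_t\ \text{ is nondecreasing.}
\end{equation}
For a simple random walk with rate $1$ in each direction and kernel $p_t$, we use $p_t\le Ct^{-1/2}$ and the standard bounds
\begin{equation}\label{rw}
\Prob\Big(\max_{u\le t}|\xi_u|\ge d\Big)\le2e^{-d^2/5t},\qquad p_t(d)\ge ct^{-1/2}e^{-d^2/4t}\qquad(t\ge1,\ 0\le d\le t).
\end{equation}

\subsection{Exponential moments}

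For $\theta>0$ and positions $X_i$ of the A particles, define
\[
Z_\theta=\sum_ie^{\theta X_i},\qquad F_\theta=\ln Z_\theta,\qquad \pi_i=e^{\theta X_i}/Z_\theta,\qquad \langle b\rangle_\theta=\sum_i\pi_i\,b(t,X_i).
\]
Such cumulant generating functions are familiar in the theory of fitness waves~\cite{gd}. The function $F_\theta$ is convex in $\theta$. Both $F_\theta/\theta$ and $F_\theta-\theta R\ge0$ are nonincreasing in $\theta$.

Summing over jumps and births gives $dF_\theta=\mathcal D_\theta\,dt+d\mathcal M_\theta$, with
\[
\mathcal D_\theta=\sum_i\Big[\ln\big(1+\kappa(\theta)\pi_i(1-\pi_i)\big)+rb(t,X_i)\ln(1+\pi_i)\Big].
\]
The martingale $\mathcal M_\theta$ has bounded jumps and predictable quadratic variation at most $C\sum_i\pi_i^2\le C$ per unit time. It is therefore $O(\sqrt L)$ in mean square over times of order $L$. Furthermore,
\begin{equation}\label{drift}
r\ln2\,\langle b\rangle_\theta\le\mathcal D_\theta\le\kappa+r\langle b\rangle_\theta,\qquad
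\mathcal D_\theta\ge\kappa+r\langle b\rangle_\theta-C\max_i\pi_i .
\end{equation}

We also need one classical result~\cite{biggins,dsp,cr}. For a branching random walk with constant birth rate $\rho>0$, started from one particle, almost surely along integer times,
\begin{equation}\label{gamma}
\frac{\ln Z_\theta(t)}t\to\Gamma(\theta,\rho):=\theta\inf_{0<\theta'\le\theta}\frac{\kappa(\theta')+\rho}{\theta'} .
\end{equation}
One has $\Gamma\ge\rho$ and $\Gamma\ge\theta v(\rho)$. Also, $\Gamma=\kappa+\rho$ when $\rho\ge\theta\kappa'-\kappa$.

\section{Large particle numbers}

In this section $D/L\to\delta$ and $N$ is large.

\subsection{Advance of the leading edge}

A front that stalls exhausts B over a growing distance, so we must show that it recovers. As in Ref.~\cite{ds}, we use blocks of varying lengths. To a duration $U\ge L$ we associate $h=\ln(NU/L)\ge L$ and $z=\sqrt{Uh}$.

\begin{lemma}\label{block}
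There is a numerical constant $\gamma>0$ such that, for each $K$, the following holds when $U/L$ and $N$ exceed thresholds depending on $K,r,\delta$. If $b(t,x)\ge1/2$ for all $x\ge R_t+Kz$, then, with conditional probability at least $1-e^{-\gamma h}$,
\begin{equation}\label{succ}
R_{t+U}\ge R_t+z/20,\qquad \max_{[t,t+U]}R\le R_{t+U}+z .
\end{equation}
\end{lemma}

\begin{proof}
Take $t=0$ and $R_0=0$. By Eq.~(\ref{rw}), $|\xi|\le z/100$ on $[0,U]$, except with probability $2e^{-ch}$ for a numerical $c$. Then $R\ge-z/100$ throughout, and the second inequality follows from Eq.~(\ref{xi}).

Call \emph{visitor} an A particle that is in $\mathcal R=\{x\ge-z/20\}$ at some time in $[0,U/2]$, and put $n=e^{h/10}$. Let successive visitors follow, from their first visit on, the members of a sequence of independent walks. By Eq.~(\ref{rw}), each such walk stays above $z/10$ during $[U/2,U]$ with probability at least $e^{-h/50}$. The visitor is then beyond $z/20$ at time $U$. The probability that this fails for the first $n$ walks is at most $\exp(-e^{h/20})$. It remains to find $n$ visitors.

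Let $b^0$ solve $\partial_tb^0=D\Delta b^0$ in $\mathcal R$, vanish outside, and agree with $b$ in $\mathcal R$ at time $0$. Duhamel's formula gives
\begin{equation}\label{duh}
b(u,x)\ge b^0(u,x)-C\int_0^u\frac{J(u')\,du'}{\sqrt{u-u'}},\qquad J=\sum_{x\in\mathcal R}j .
\end{equation}
Since $z^2/DU=h/D$, the reflection principle and Eq.~(\ref{rw}) give
\[
b^0(u,x)\ge e^{-C_1h/L}\qquad(U/4\le u\le U/2,\ x\ge-z/40),
\]
with $C_1$ depending only on $K$ and $\delta$.

Suppose first that $U\le N$, so that $h\le2L$ and $n\le N^{1/5}$. If there are fewer than $n$ visitors, then $J\le rn/N$ and the last term of Eq.~(\ref{duh}) is $O(N^{-3/10})$. Hence $b\ge b_1=e^{-2C_1}/2$ in the above range of $(u,x)$.

Consider the family of the rightmost particle at time $U/4$, grown with marks below $b_1$ during the time $U'=L/(rb_1)\le U/4$. Its size is geometric with mean $N$, so it is less than $n$ with probability at most $n/N$. The mean number of members whose lineage moves by $z/100$ to the left is at most $Ne^{\kappa(1)U'-z/100}$, which is at most $1/N$ for large $U/L$. Outside these two events, the family provides $n$ visitors, a contradiction.

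Suppose now that $U>N$, so that $n\le U^{1/5}$ and $e^{-C_1h/L}\ge U^{-1/10}$. The compensator of the number of births in $\mathcal R$ is $\mathcal J=N\int_0^{U/2}J$. Integrating Eq.~(\ref{duh}) along $x=R_u$, we get
\[
\mathcal J\ge r\int_{U/4}^{U/2}b(u,R_u)\,du\ge\frac r4U^{9/10}-C\sqrt U\,\mathcal J .
\]
Thus $\mathcal J\ge cU^{2/5}\ge2n$. There are then at least $n$ births in $\mathcal R$, except with probability $e^{-cn}$.
\end{proof}

\begin{lemma}\label{past}
There are constants $\Lambda,c_0,C_0>0$ and a function $\omega$ tending to $0$ at infinity such that the following holds. For each fixed $K$ and all $t\ge4\Lambda L$, with probability at least $1-CN^{-\gamma}$,
\begin{gather}
R_t\ge R_{t-\Lambda L}+c_0L,\qquad \max_{[t-\Lambda L,t]}R\le R_t+C_0L,\label{adv}\\
b(t,x)\ge1-\omega(K)\quad\text{for }x\ge R_t+KL.\label{fresh}
\end{gather}
\end{lemma}

\begin{proof}
Cut $[0,t]$, backward from $t$, into blocks $i=i_0,i_0+1,\dots$ of lengths $U_i=Li^{2/\gamma}$. The oldest block absorbs the remainder, which at most triples its length if $i_0$ is large. Let $h_i,z_i$ be the associated parameters. They satisfy $z_i\le Cz_{i'}$ for $i/2\le i'\le i$. A block \emph{succeeds} if Eq.~(\ref{succ}) holds for it.

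Suppose that all blocks older than $i$ succeed. Run a walk of rate $D$ backward from the start of block $i$, from a point at least $Kz_i$ ahead of the rightmost particle. To meet an A particle during block $i+l$, it must move to the left by
\[
Kz_i-z_{i+l}+\tfrac1{20}(z_{i+1}+\dots+z_{i+l-1})
\]
within a time $lU_{i+l}$.

For large $l$ this distance exceeds $clz_{i+l}$, and Eq.~(\ref{rw}) bounds the probability by $2e^{-clh_{i+l}/D}\le2e^{-c'l}$. For $l\le l_1$ the distance is at least $(K-C)z_i$ and the time at most $CU_i$, with $C$ depending on $l_1$. Choosing $l_1$ and then $K$ large, we see that the probability of meeting any A particle tends to $0$ as $K\to\infty$, uniformly in $i$ and $i_0$.

By the representation of $b$ in Lemma~\ref{poisson}, the hypothesis of Lemma~\ref{block} holds for block $i$, with a $K$ independent of $i$ and $i_0$. For the oldest block it holds by the initial condition. Now choose $i_0$ so that Lemma~\ref{block} applies, and set $\Lambda=i_0^{2/\gamma}$. The probability that some block fails is at most $\sum_ie^{-\gamma h_i}\le N^{-\gamma}\sum_i i^{-2}$.

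The success of block $i_0$ gives Eq.~(\ref{adv}). The same backward walk estimate, started at time $t$, gives Eq.~(\ref{fresh}).
\end{proof}

\subsection{Number of particles behind the leading edge}

We call the multiples of $\Lambda L$ \emph{grid times}. Let $t_N$ be uniformly distributed among the grid times in $[0,T_N]$, independently of the process.

\begin{lemma}\label{dens}
There is $C_2$ such that, for each small $\theta>0$ and each integer $k$, the probability that
$F_\theta-\theta R\le(1+C_2\theta)L$ at time $t_N+k\Lambda L$ tends to $1$.
\end{lemma}

\begin{proof}
Consider an interval between consecutive grid times, on which the maximum of $R$ is $\bar R$. Testing Eq.~(\ref{b}) against $e^{-\theta|x-\bar R|}$ gives
\[
\int\sum_xe^{\theta x}j\,dt\le CL^2e^{\theta\bar R}.
\]
Now $r\langle b\rangle_\theta=NZ_\theta^{-1}\sum_xe^{\theta x}j$. The times at which $F_\theta\ge\theta\bar R+(1+\theta)L$ therefore contribute at most $CL^2N^{-\theta}=o(1)$ to $\int r\langle b\rangle_\theta\,dt$.

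Let $H_k=(F_\theta-\theta R)/L-1$ at the $k$th grid time. Take $\theta$ so small that $\Lambda\kappa(\theta)\le c_0\theta/2$. Equations~(\ref{drift}) and (\ref{adv}) give
\[
H_k\le\max\{H_{k-1}-c_0\theta/2,\ C_3\theta\}+e_k,\qquad C_3=C_0+1+c_0/2,
\]
where $e_k\ge0$ and $\E e_k=o(1)$ uniformly in $k\ge4$. The error $e_k$ includes the martingale. It also includes the event that Eq.~(\ref{adv}) fails, whose contribution is $o(1)$ because the upward increments of $H$ are bounded in mean square, by Eqs.~(\ref{xi}) and (\ref{drift}).

With $C_2=C_3+c_0/2$ it follows that
\[
(H_k-C_3\theta)_+\le(H_{k-1}-C_3\theta)_+-\tfrac12c_0\theta\,\mathbf 1_{H_{k-1}>C_2\theta}+e_k .
\]
Sum over $k$ and use $\E(H_3)_+=O(1)$ and $T_N/L\to\infty$. The mean fraction of grid times with $H_k>C_2\theta$ tends to $0$.
\end{proof}

\subsection{Limit fronts}

Define
\[
f_N(\theta,\tau)=\frac{F_\theta(t_N+L\tau)-\theta R_{t_N}}L,\qquad b_N(\tau,y)=b(t_N+L\tau,R_{t_N}+Ly),
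\]
with linear interpolation in $y$. For a function $f(\theta,\tau)$ we write $q=\partial_\theta f$ and $y_\theta=f/\theta$. Let $W$ be a standard Brownian motion. A \emph{limit front} is a triple $(f,s,\bar b)$, defined for all $\tau\in\mathbb R$, with the following properties.

\begin{itemize}
\item[(F1)] The function $f$ is locally Lipschitz for $\theta>0$, convex in $\theta$, and nondecreasing in $\tau$, and $y_\theta$ is nonincreasing in $\theta$. One has $f(0+,\tau)=1$. The \emph{wall} $s(\tau)=q(0+,\tau)$ is finite and nondecreasing. Finally, $y_1(\tau+u)-y_1(\tau)\ge cu-C$ for $u\ge0$.
\item[(F2)] Species B is absorbed at the wall:
\begin{equation}\label{surv}
\bar b(\tau,y)=\Prob\big\{y+\sqrt{2\delta}\,W_u>s(\tau-u)\text{ for all }u\ge0\big\},
\end{equation}
and $\bar b(\tau,s(\tau)+)=0$ for almost every $\tau$.
\item[(F3)] Almost everywhere,
\[
\Gamma\big(\theta,r\bar b(\tau,q)\big)\le\partial_\tau f\le\kappa(\theta)+r\bar b(\tau,q),
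\]
with equality on the right where $f>\theta q$.
\end{itemize}

Roughly, there are $N^{f-\theta q}$ particles A near the position $q$. Property (F1) implies, for all $\theta,\theta'>0$,
\begin{equation}\label{order}
s\le q(\theta')\le y_\theta\le q(\theta)+1/\theta,\qquad s\le y_\theta-1/\theta .
\end{equation}

\begin{lemma}\label{limit}
Realize the systems on one probability space. Every sequence of values of $N$ has a subsequence along which, almost surely, $(f_N)$ is relatively compact for locally uniform convergence and each of its limit points belongs to a limit front. Along a convergent subsequence, $(R_{t_N+L\tau}-R_{t_N})/L$ tends to $X(\tau)=\lim_{\theta\to\infty}y_\theta(\tau)$.
\end{lemma}

\begin{proof}
Choose a subsequence along which the following hold almost surely in every bounded interval of $\tau$:
\begin{itemize}
\item the conclusions of Lemmas~\ref{past} and \ref{dens} eventually hold at the grid times, for each integer $K$ and each small rational $\theta$;
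\item the oscillation of $\xi$ is $o(L)$;
\item for almost every $\theta$, the oscillations of $\mathcal M_\theta$ and of the martingales of Step 4 are $o(L)$.
\end{itemize}
This is possible because these are countably many convergences in probability, once the martingale errors are integrated over compact sets of $\theta$. The rest of the proof is pathwise.

\emph{Step 1: compactness.} By Lemma~\ref{dens}, Eq.~(\ref{drift}), and convexity, a further subsequence of $f_N$ converges locally uniformly to a function $f$ with the stated convexity, monotonicity, and Lipschitz properties. Since $F_\theta-\theta R$ is $O(L)$ and nonincreasing in $\theta$, the rescaled position $R$ converges to $X$.

At grid times, $\theta X\le f\le\theta X+1+C_2\theta$ for small $\theta$. By monotonicity in $\tau$, $0\le f(0+,\tau)\le1$ for all $\tau$. Equation~(\ref{adv}) gives the last inequality of (F1).

\emph{Step 2: the drift.} Multiply Eq.~(\ref{b}) by $b\,e^{-|x-R_{t_N}|/L}$ and sum by parts. Since $j\ge0$ and $0\le b\le1$, the integral of $|\partial_yb_N|^2$ over any compact set is bounded. We may thus assume that $b_N$ converges weakly to some $\bar b$ in $L^2_{\rm loc}(d\tau;H^1_{\rm loc})$.

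Where $f$ is differentiable in $\theta$, the Chernoff bound shows that the weights $\pi_i$ concentrate at the rescaled position $q$. We have
\[
|b_N(\tau,y)-b_N(\tau,q)|\le|y-q|^{1/2}\|\partial_yb_N(\tau)\|_{L^2},
\]
with a local norm. Hence $\langle b\rangle_\theta$ converges weakly in $\tau$ to $\bar b(\tau,q)$, for almost every $\theta$.

If also $f>\theta q$, then $y_{\theta'}<y_\theta$ for some $\theta'>\theta$. In that case $\max_i\pi_i\le\exp(\theta F_{\theta'}/\theta'-F_\theta)\to0$. Equation~(\ref{drift}) now gives the upper bound in (F3), its equality case, and
\begin{equation}\label{ln2}
\partial_\tau f\ge r\ln2\;\bar b(\tau,q).
\end{equation}

\emph{Step 3: the wall.} Put $s(\tau)=\inf_\theta(f(\theta,\tau)-1)/\theta$. This function is nondecreasing and upper semicontinuous, possibly equal to $-\infty$. Near any point with $y>s(\tau)$, the bound $\eta(t,x)\le e^{F_\theta-\theta x}$ gives $\eta\le N^{1-c}$. Killing is negligible there. By interior regularity, $b_N\to\bar b$ locally uniformly in $\{y>s(\tau)\}$, and $\partial_\tau\bar b=\delta\,\partial_y^2\bar b$ in this set.

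Suppose $s(\tau_0)=-\infty$. For $\tau<\tau_0$, $\bar b$ is then a bounded solution of the heat equation on the whole line. It is constant, and equal to $1$ by Eq.~(\ref{fresh}). Equation~(\ref{ln2}) then contradicts $0\le f(0+,\tau)\le1$. Hence $s$ is finite, which forces $f(0+,\tau)=1$ and $s=q(0+)$. This completes (F1).

Integrate Eq.~(\ref{ln2}) in time and let $\theta\to0$. The left side tends to $0$, so $\bar b(\tau,s(\tau))=0$ for almost every $\tau$.

To prove Eq.~(\ref{surv}), let $y>s(\tau)$ and stop $Y_u=y+\sqrt{2\delta}W_u$ at the first time $\sigma_\epsilon$ at which it reaches $s(\tau-u)+\epsilon$. This boundary is nonincreasing in $u$. If $\sigma_\epsilon\in[u,u+du]$, the first passage of $Y$ at the fixed level $s(\tau-u)+\epsilon$ also lies in $[u,u+du]$. Consequently $\sigma_\epsilon$ has a density that is bounded uniformly in small $\epsilon$.

Apply optional stopping to $\bar b(\tau-u,Y_u)$ at $\min(\sigma_\epsilon,u_0)$. The boundary term is at most $C\int_0^{u_0}\bar b(\tau-u,s(\tau-u)+\epsilon)\,du$, which tends to $0$ with $\epsilon$. Therefore
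\[
\bar b(\tau,y)=\E\big[\bar b(\tau-u_0,Y_{u_0});\ \sigma_0>u_0\big].
\]
Let $\tau-u_0\to-\infty$ along grid times. Since $X(\tau-u_0)$ recedes linearly, Eq.~(\ref{fresh}) shows that $\bar b(\tau-u_0,Y_{u_0})\to1$. This proves (F2).

\emph{Step 4: the lower bound in (F3).} The bound is trivial where $\bar b(\tau,q)=0$. Consider a point of differentiability with $q>s(\tau)$, and a rational $\rho$ with $0<\rho<r\bar b(\tau,q)$. At times close to $\tau$, the weights $\pi_i$ concentrate uniformly in a neighborhood of $q$ in which $rb_N>\rho$.

Fix integers $n,\ell$ and cut time into steps of length $n$. Let $\xi_i$ be the displacement, during a step, of a particle $i$ present at its start. Grow its family using only marks below $\rho/r$ and births within distance $\ell$ of its starting point. Let $Z^{(i)}$ be the sum $Z_\theta$ for this family, with positions measured from that point. Put
\[
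g_i=\min(\ell,\ \ln Z^{(i)}-\theta\xi_i)\in[0,\ell].
\]
By Jensen's inequality, the increment of $F_\theta$ during the step is at least $\sum_i\pi_i(\theta\xi_i+g_i)-o(1)$. The pairs $(\xi_i,g_i)$ are identically distributed and independent of the past. The partial sums over steps of $\sum_i\pi_i(\theta\xi_i+g_i)-\E g_1$ thus form a martingale with bounded variance per step, whose oscillation is $o(L)$.

Hence $\partial_\tau f\ge\E g_1/n$. Let $\ell\to\infty$ and then $n\to\infty$. Equation~(\ref{gamma}) and Fatou's lemma give $\partial_\tau f\ge\Gamma(\theta,\rho)$. Finally let $\rho$ increase to $r\bar b(\tau,q)$.
\end{proof}

Call an interval $[m,M]$ \emph{admissible} if, with one constant $C$, all limit fronts satisfy
\begin{equation}\label{adm}
mu-C\le y_\theta(\tau+u)-y_\theta(\tau)\le Mu+C\qquad(\tau\in\mathbb R,\ u\ge0).
\end{equation}
By Eq.~(\ref{order}), the choice of $\theta$ only affects $C$. We define $V_-$ as the supremum of these $m$, and $V_+$ as the infimum of these $M$.

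We can now prove Eq.~(\ref{conv}). Let $[m,M]$ be admissible and let $u$ be a multiple of $\Lambda$. By Lemma~\ref{limit}, with probability tending to $1$, $R$ advances by at least $(mu-C)L$ and $F_1$ by at most $(Mu+C)L$ during $[t_N,t_N+uL]$. Here $C$ does not depend on $u$.

Cut $[0,T_N]$ into intervals of length $uL$. The mean fraction of exceptional intervals tends to $0$. By Eqs.~(\ref{xi}) and (\ref{drift}), the downward increments of $R/L$ and the upward increments of $F_1/L$ are bounded in mean square on each interval. Since $R\le F_1$ and $F_1(0)=O(L)$, summation gives
\[
\E\,\mathrm{dist}(R_{T_N}/T_N,[m,M])\le C/u+o(1).
\]
Letting $u\to\infty$ proves Eq.~(\ref{conv}).

\section{Properties of the limit fronts}

By Eq.~(\ref{surv}), $\bar b$ is nondecreasing in $y$ and nonincreasing in $\tau$. It solves the heat equation ahead of the wall, so it is concave in $y$ there. The exponential martingale of Brownian motion gives, for $d,m>0$,
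\begin{equation}\label{barrier}
s(\tau-u)\le y-d-mu\ \text{ for all }u\ge0\quad\Longrightarrow\quad\bar b(\tau,y)\ge1-e^{-md/\delta}.
\end{equation}
The same holds with both inequalities reversed. Bounds on increments of $f$ that we derive from (F3) for almost every $\theta$ extend to every $\theta$ by continuity.

\subsection{Front speed for arbitrary $\delta$}

Let $v_-=v(r(1-e^{-1/\delta}))$, and take $\theta$ such that $a=\kappa(\theta)/\theta<v_-$. Where $f>\theta q$, property (F3) gives $\partial_\tau y_\theta\ge a$. Elsewhere $q=y_\theta$, and it gives $\partial_\tau y_\theta\ge v(r\bar b(\tau,y_\theta))$.

By (F1) and Eq.~(\ref{order}),
\[
s(\tau-u)\le y_\theta(\tau)-1/\theta-(cu-C)_+ .
\]
Thus $\bar b(\tau,y_\theta)$ is bounded below, and $m=\operatorname{ess\,inf}\partial_\tau y_\theta$ is positive. Equation~(\ref{barrier}) with $d=1/\theta$ now gives
\[
m\ge\min\{a,\varphi(m)\},\qquad \varphi(m)=v\big(r(1-e^{-m/\delta\theta})\big).
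\]
The function $\varphi$ is concave and vanishes at $0$. Since $a\ge\theta$, we have $\varphi(a)\ge v_->a$. Therefore $\varphi(m)>m$ for $0<m\le a$, and we conclude that
\begin{equation}\label{low}
\partial_\tau y_\theta\ge\kappa(\theta)/\theta\qquad\text{whenever }\kappa(\theta)/\theta<v_- .
\end{equation}
This proves the lower bound in Eq.~(\ref{bounds}).

For the upper bound, let $w=1-\bar b$ and let $\theta^*$ be the minimizer that defines $v^*$. By (F3) and Eq.~(\ref{order}),
\begin{equation}\label{up}
\partial_\tau y_{\theta^*}\le v^*-(r/\theta^*)\,w(\tau,y_{\theta^*}).
\end{equation}
Take $\theta$ between $r/4v^*$ and $r/2v^*$, so that $\theta<\theta^*$. Over a time $u$, $f(\theta,\cdot)$ increases by at most $\theta v^*u+C$. Since $\Gamma\ge\rho$, the integral of $w(\tau,q(\theta,\tau))$ over that time is at least $u/2-C$.

Next, Eqs.~(\ref{order}) and (\ref{up}) give $y_{\theta^*}(\tau+1)\le q(\theta,\tau)+d$ with $d=v^*+1/\theta$. The Markov property in Eq.~(\ref{surv}) yields
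\[
w\big(\tau+1,y_{\theta^*}(\tau+1)\big)\ge\Prob\big(\sqrt{2\delta}\,W_1\le-d\big)\,w\big(\tau,q(\theta,\tau)\big).
\]
The probability is at least $ce^{-C/\delta}$, with constants depending only on $r$. Integration of Eq.~(\ref{up}) completes the proof of Eq.~(\ref{bounds}).

\subsection{Front speed for large $\delta$}

We now measure $\theta$ in units of $\sqrt{r/\delta}$, positions in units of $\sqrt{\delta/r}$, and $\tau$ in units of $\delta/r$, keeping the same letters. The unit of speed becomes $\sqrt{r/\delta}$, so we must show that $V_\pm\to\sqrt{24}$.

Equations~(\ref{order}), (\ref{surv}), and (\ref{barrier}) keep their form. In (F3), $r\bar b$ is replaced by $\beta=\delta\bar b$, and $\kappa$ by
\[
\kappa_\delta(\theta)=(\delta/r)\,\kappa\big(\theta\sqrt{r/\delta}\big)\to\theta^2 .
\]
In the new units $v_-\to2$, so Eq.~(\ref{low}) gives $\partial_\tau y_1\ge1$ for large $\delta$. In this subsection the constants do not depend on $\delta$ or on the limit front.

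\begin{lemma}\label{apriori}
For large $\delta$, one has $y_1-s\le C$, $\beta(\tau,y_1)\le C$, and
\[
u-C\le s(\tau+u)-s(\tau)\le Cu+C\qquad(u\ge0).
\]
\end{lemma}

\begin{proof}
Let $S=\max\{1,\sup_\tau\beta(\tau,y_1)\}\le\delta$. The upper bound in (F3) at $\theta=\sqrt S$, together with Eq.~(\ref{order}), gives
\[
y_1(\tau+u)-y_1(\tau)\le Mu+1,\qquad M=C\sqrt S\ge1 .
\]
Put $u_0=M^{-1/2}$ and $2\lambda=y_1(\tau)-s(\tau+u_0)$, and suppose that $\lambda\ge2\sqrt M$. Then $y_1$ advances by at most $\lambda$ during $[\tau,\tau+u_0]$.

At time $\tau+u_0$, the point $y_1+\lambda$ lies within $4\lambda$ of the wall. By Eq.~(\ref{barrier}), $\beta\ge\frac12\min(\lambda,\delta)$ at that point. For $\theta=1/\lambda$, Eq.~(\ref{order}) gives $q\ge y_1(\tau)-\lambda=s(\tau+u_0)+\lambda$ throughout the interval. By concavity and monotonicity of $\beta$,
\[
\partial_\tau f\ge\beta(\cdot,q)\ge\tfrac18\min(\lambda,\delta).
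\]
On the other hand, $y_1\le y_\theta\le y_1+\lambda$, so $f(\theta,\cdot)$ increases by at most $2$ during the interval. Thus $\min(\lambda,\delta)\le16\sqrt M$. As $\sqrt M\le C\delta^{1/4}$, this means $\lambda\le16\sqrt M$.

It follows that $y_1-s\le34\sqrt M$ at all times, and
\[
s(\tau-u)\ge y_1(\tau)-35\sqrt M-Mu .
\]
The reversed form of Eq.~(\ref{barrier}) gives $S\le35M^{3/2}\le CS^{3/4}$. Hence $S$ and $M$ are bounded, and the lemma follows.
\end{proof}

Suppose now that, for some $0<m\le M$, all limit fronts with large $\delta$ satisfy
\begin{equation}\label{hyp}
mu-C\le s(\tau+u)-s(\tau)\le Mu+C .
\end{equation}
Take any sequence of limit fronts with $\delta\to\infty$, translated so that $s(0)=0$. We show that the B profile becomes linear, with a slope independent of time.

Put $Y=\delta^{1/4}$ and $G_\delta=\beta(0,Y)/Y$. By Eq.~(\ref{barrier}), $m-o(1)\le G_\delta\le M+o(1)$. A time shift by $\tau$ displaces the entire wall by at most $d=C+M|\tau|$. Equation~(\ref{surv}) therefore gives
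\[
\beta(0,Y-d)\le\beta(\tau,Y)\le\beta(0,Y+d).
\]
By concavity, $\beta(\tau,Y)/(Y-s(\tau))=G_\delta+o(1)$, locally uniformly in $\tau$. Since $\delta\,\partial_y^2\beta=\partial_\tau\beta\le0$, we also have, for fixed $T$,
\[
\int_{-T}^T\!\int_{s(\tau)}^Y|\partial_y^2\beta|\,dy\,d\tau\le\frac1\delta\int_{s(-T)}^Y\beta(-T,y)\,dy=O(Y^2/\delta)\to0 .
\]
As $\beta$ vanishes at the wall for almost every $\tau$, we obtain
\begin{equation}\label{linear}
\sup_{s\le y\le s+C}\big|\beta(\tau,y)-G_\delta\,(y-s(\tau))\big|\to0\qquad\text{in }L^1_{\rm loc}(d\tau).
\end{equation}

By Lemma~\ref{apriori}, the functions $f$ are locally uniformly Lipschitz up to $\theta=0$. Along a subsequence, $f$ converges locally uniformly, $q$ and the monotone function $s$ converge almost everywhere, and $G_\delta\to G\in[m,M]$. Recall that $\Gamma=\kappa+\rho$ when $\rho\ge\theta\kappa'-\kappa$, and note that $\theta\kappa_\delta'-\kappa_\delta\to\theta^2$. By (F3) and Eq.~(\ref{linear}), the limit satisfies the hypotheses of the next lemma.

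\begin{lemma}\label{rigid}
Let $G>0$ and let $s$ be nondecreasing. Let $f$ be locally Lipschitz on $[0,\infty)\times\mathbb R$ and convex in $\theta$, with $f(0,\tau)=1$ and $f\ge\theta q$. Suppose that, almost everywhere,
\begin{equation}\label{transport}
\partial_\tau f=\theta^2+G(q-s)-\nu,
\end{equation}
where $\nu\ge0$ vanishes whenever $f>\theta q$ or $G(q-s)>\theta^2$. Then $s$ is affine, with slope $(24G)^{1/3}$.
\end{lemma}

\begin{proof}
Measuring $\theta$, positions, and time in units of $G^{1/3}$, $G^{-1/3}$, and $G^{-2/3}$ reduces the problem to $G=1$. Integration of Eq.~(\ref{transport}) along the line from $(\theta,\tau)$ to $(0,\tau+\theta)$ gives
\begin{equation}\label{char}
f(\theta,\tau)\ge1-\frac{\theta^3}3+\int_\tau^{\tau+\theta}s,
\end{equation}
with equality if $\nu$ vanishes along the line. This holds for almost every line, and then for all of them by continuity.

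Let $\mu\ge0$ be the largest number such that $s(\tau)-\mu\tau$ is nondecreasing. Let $\theta_\mu$ be the positive root of
\begin{equation}\label{root}
\tfrac43\theta^3-\tfrac12\mu\theta^2=1 .
\end{equation}
For $0<\theta<\theta_\mu$, Eq.~(\ref{char}) gives
\[
f-\theta s\ge1-\tfrac13\theta^3+\tfrac12\mu\theta^2>\theta^3 .
\]
Hence either $f>\theta q$ or $q-s>\theta^2$. So $\nu=0$ in the whole strip $\theta<\theta_\mu$, where Eq.~(\ref{char}) is an equality and
\[
q=s(\tau+\theta)-\theta^2 .
\]
By convexity, $q$ is nondecreasing in $\theta$. Since $\tau$ is arbitrary, this implies $\mu\ge2\theta_\mu$. Equation~(\ref{root}) then gives $\theta_\mu^3\ge3$. With $\theta_0=3^{1/3}$, we have shown that $ds\ge2\theta_0\,d\tau$ as measures.

In the strip, the condition $f\ge\theta q$ reads
\[
\int_0^\theta\big[s(\tau+\theta)-s(\tau+u)\big]\,du\le1+\tfrac23\theta^3 .
\]
Letting $\theta$ increase to $\theta_0$ gives $\int_{(0,\theta_0)}u\,ds(\tau+u)\le3$. The measure $2\theta_0\,du$ alone contributes $\theta_0^3=3$ to this integral. Hence $ds=2\theta_0\,d\tau$, and $2\theta_0=24^{1/3}$.
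\end{proof}

The limit wall is continuous, so $s(1)-s(0)\to(24G)^{1/3}$ along the subsequence. The sequence of fronts and the origins of time were arbitrary. Therefore, for any $\epsilon>0$ and all large $\delta$, every increment of $s$ over a unit time lies in
\[
\big[(24m)^{1/3}-\epsilon,\ (24M)^{1/3}+\epsilon\big].
\]
Equation~(\ref{hyp}) thus holds with this new interval in place of $[m,M]$.

We start from the interval given by Lemma~\ref{apriori} and iterate. The iterates of $m\mapsto(24m)^{1/3}$ converge to $\sqrt{24}$ from any positive value. After finitely many steps, both endpoints are as close to $\sqrt{24}$ as we wish. Since $y_1-s$ is bounded, the resulting interval is admissible. This proves Eq.~(\ref{law}) and completes the proof of the theorem.

\subsection{Profile properties}

The proof also identifies the profile for large $\delta$. In Lemma~\ref{rigid} with $G=1$, it gives $q=s+2\theta_0\theta-\theta^2$ for $\theta\le\theta_0$, and $f=\theta q$ at $\theta=\theta_0$. Hence $X=s+\theta_0^2$.

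The actual slope is $G=\sqrt{24}$. For the limit fronts we thus have $X-s\to\sqrt{3/2}$ and, on time average, $\beta(\tau,X)\to6$. In physical units, the distance $\ell$ from the wall to the rightmost A particle and the concentration $B_{\rm tip}$ seen by this particle are
\begin{equation}
\ell\simeq\sqrt{\frac{3D_B\ln N}{2kC_0}},\qquad B_{\rm tip}\simeq\frac{6D_A\ln N}{D_B}\,C_0 .
\end{equation}
Equation~(\ref{phys}) can be written $V\simeq2\sqrt{kB_{\rm tip}D_A}$. This confirms, at leading order, the empirical formula of Ref.~\cite{mnl} and supplies the concentration that had to be computed numerically there.

For every $\delta$ there is also an explicit steady limit front. We return to the units of Section 3. For a speed $V<v^*$, define $\theta_V$ by $\kappa'(\theta_V)=V$. Take $s=V\tau$, so that $\bar b=1-e^{-V(y-s)/\delta}$. Determine $q$ from $V\theta=\kappa(\theta)+r\bar b(\tau,q)$ for $\theta\le\theta_V$, and set $f=\theta q(\theta_V)$ for $\theta\ge\theta_V$. Properties (F1)--(F3) hold provided that $\int_0^{\theta_V}\theta\,dq=1$, that is,
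\begin{equation}\label{steady}
\frac1\delta=\frac1V\int_0^{\theta_V}\frac{\theta\,(V-\kappa'(\theta))}{r-V\theta+\kappa(\theta)}\,d\theta .
\end{equation}
This speed therefore lies in $[V_-,V_+]$. If $\kappa(\theta)$ is replaced by its continuum form $\theta^2$, Eq.~(\ref{steady}) becomes
\[
V=v^*\sin\phi,\qquad 1/\delta=\phi\cot\phi-1-\ln\cos\phi .
\]
We conjecture that $V_-=V_+$, so that Eq.~(\ref{steady}) gives the speed of the particle system for every $\delta$. We have not proved this at intermediate values of $\delta$.

\section{Conclusion}

We have derived from the master equation the slowdown of the front A+B $\to$ 2A caused by fast diffusion of B. The relevant parameter is $\delta=D_B/(D_A\ln N)$. Unlike the Brunet--Derrida correction, the speed deficit at fixed $\delta$ does not vanish as $N\to\infty$. It is exponentially small in $1/\delta$ for small $\delta$. For large $\delta$, the ratio of the speed to its deterministic value decreases as $\sqrt{6/\delta}$.

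The results are asymptotic, with $N\to\infty$ taken before $\delta\to\infty$. Corrections to gradient-driven fronts are known to decay slowly with $\ln N$~\cite{ckl}, so we make no quantitative claim at the value $N=100$ used in the simulations. The exact speed at intermediate $\delta$ and the case of concentrated solutions with cross-diffusion remain open.

\end{document}
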